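\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\p{Painlev\'e}
\def\PII{\mbox{\rm P$_{\rm II}$}}
\def\SII{\mbox{\rm S$_{\rm II}$}}
\def\Ptf{\mbox{\rm P$_{34}$}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\d{{\rm d}}\def\e{{\rm e}}\def\i{{\rm i}}
\def\k{\kappa}\def\g{\gamma}\def\ep{\varepsilon}
\def\bt{\mathbf{t}}\def\bw{\mathbf{w}}\def\bs{\mathbf{s}}
\def\bx{\mathbf{x}}\def\by{\mathbf{y}}\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}
\def\one{\mathbf{1}}
\def\O{\mathcal{O}}
\def\av#1{\left\langle#1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On Airy Solutions of the Classical and Quantum Second \p\ Equations:\\ Zero-Free and Pole-Free Regions}
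\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we locate the zeros of the multivariate Airy function $F_n(t_1,\dots,t_n)$ with arbitrary Dyson index $\beta$. At equal arguments it is the leading coefficient of an Airy solution of the quantum second \p\ equation, and for $\beta=2$ its zeros are then the poles of the \textit{tronqu\'ee} Airy solutions of \PII, \Ptf\ and \SII. We prove, for all $n$ and $\beta$, that $F_n\ne0$ when its arguments lie in any one of an explicit family of half-planes. Together these cover the sector $|\arg t|\le\tfrac23\pi$ and a further region which reaches the first zero of $\Ai(t)$. For every $\beta>0$ the angle is optimal, the asymptotic expansion of the logarithmic derivative is a Stieltjes series, and at equal arguments there are no real zeros when $n$ is even. For $\beta=2$, which is Kontsevich's matrix Airy function, the arguments may vary independently over the whole sector.
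\end{abstract}

\section{Introduction}
The \p\ equations define nonlinear special functions, and a basic question about any one of their solutions is where its poles lie. Here we consider the second \p\ equation (\PII), the \p\ XXXIV equation (\Ptf) and the Jimbo-Miwa-Okamoto $\sigma$ equation (\SII),
\begin{gather*}
q''=2q^3+zq+\alpha,\qquad
p''=\frac{(p')^2-(\alpha+\frac12)^2}{2p}+2p^2-zp,\\
(\sigma'')^2+4(\sigma')^3+2\sigma'(z\sigma'-\sigma)=\tfrac14(\alpha+\tfrac12)^2,
\end{gather*}
together with the quantum second \p\ equation
\begin{equation}\label{eq:qP2}
-\frac{\partial Q}{\partial t}=\k\frac{\partial^2Q}{\partial w^2}+(t-w^2)\frac{\partial Q}{\partial w}+nwQ,\qquad \k=\tfrac12\beta\ge0 .
\end{equation}
Let $\Delta_n(t)=\det[\Ai^{(j+k)}(t)]_{j,k=0}^{n-1}$, with $\Delta_0=1$, and let $h_n=-\Delta_n'/\Delta_n$. For $\alpha=n-\tfrac12$ the three classical equations have the solutions \cite{FN,Ok}
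\begin{equation}\label{eq:qps}
q_n=-2^{-1/3}\{h_n(t)-h_{n-1}(t)\},\qquad p_n=2^{1/3}h_n'(t),\qquad \sigma_n=2^{-1/3}h_n(t),\qquad t=-2^{-1/3}z.
\end{equation}

Clarkson \cite{Cl} found, from asymptotics and numerical calculations, that these solutions are \textit{tronqu\'ee}, and that $p_n$ and $\sigma_n$ have no real poles for even $n$. Dea\~no \cite{De} proved that for fixed $n$ they are asymptotically free of poles in $|\arg t|<\pi$. Barhoumi, Bleher, Dea\~no, and Yattselev \cite{BBDY} obtained pole-free regions for sufficiently large $n$. An identity of Huybrechs, Kuijlaars, and Lejon \cite{HKL} excludes poles for real $t>\iota$, where $\iota=-2.338\ldots$ is the largest zero of $\Ai(t)$, see \cite{BBDY}.

The closest result to ours is due to Fyodorov \cite[\S5C]{Fy}, who gives a closed zero-free half-plane for ``outgoing'' matrix Airy integrals of a scalar argument in the three Dyson classes. The outgoing Airy function is $\Ai$ with its argument rotated through $\tfrac23\pi$. So this half-plane and its conjugate correspond to the sector $|\arg t|\le\tfrac23\pi$ for equal arguments and $\beta=1,2,4$, and we claim no novelty for that special case.

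In this paper we treat $\Delta_n(t)$ as the case $\k=1$, $t_1=\dots=t_n$ of the multivariate Airy function $F_n(t_1,\dots,t_n)$, see \S\ref{ssec:ham}. Our main result, Theorem \ref{thm:main}, is that for every $n\ge1$, every $\k\ge0$ and $|\g|<\tfrac16\pi$,
\[F_n(t_1,\dots,t_n)\ne0\qquad\mbox{if}\qquad \re(\e^{\i\g}t_k)>\iota\cos3\g,\quad k=1,\dots,n .\]
The proof needs no determinant, Pfaffian or matrix integral. The resulting region is larger than the sector, so it also enlarges the pole-free region known for all the solutions \eqref{eq:qps}. In \S\ref{ssec:quantum} we further show, for every $\k>0$, that the angle $\tfrac23\pi$ is optimal, that Clarkson's statement about even $n$ remains true, and that the asymptotic expansion is a Stieltjes series. In \S\ref{ssec:classical} we show that for $\k=1$ the $t_k$ may lie anywhere in the sector, although it is not convex. We also turn the asymptotic expansions of $q_n$, $p_n$ and $\sigma_n$ in \cite{Cl} into two-sided bounds valid for all $z<0$.

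Throughout, powers take their principal values, $\one=(1,\dots,1)$, and
\[\Sigma=\{t\ne0:|\arg t|<\tfrac23\pi\},\qquad \Lambda=\{t\ne0:|\arg t|<\tfrac13\pi\}.\]

\section{Some properties of the quantum second \p\ equation}
\subsection{Hamiltonian structure}\label{ssec:ham}
Equation \eqref{eq:qP2} is the Schr\"odinger equation for the \PII\ Hamiltonian $\tfrac12p^2-(q^2+\tfrac12z)p-(\alpha+\tfrac12)q$, with $q=2^{-1/3}w$, Planck's constant $\k$, and a value of $\alpha$ for which there are solutions polynomial in $w$. Nagoya \cite{Na} expressed these solutions as $n$-fold integrals. We need a version in which $t$ and $w$ are each split into $n$ variables.

Let $V(\by)=\prod_{j<k}(y_k-y_j)$, let $\pi_{jk}$ interchange the $j$th and $k$th variables, and let
\[T_k=\frac{\partial}{\partial x_k}+\k\sum_{j\ne k}\frac{1-\pi_{jk}}{x_k-x_j}\]
be the Dunkl operators. We use the following standard facts, valid for $\k\ge0$, see \cite[\S2]{Ro}. The operator $T_k$ is antisymmetric on Schwartz functions with respect to the weight $|V|^{2\k}$, and obeys Leibniz's rule when one factor is symmetric. The Dunkl kernel $E(\bx,\by)$ is entire, real for real arguments, invariant under simultaneous permutations of $\bx$ and $\by$, and satisfies
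\[T_kE(\cdot,\by)=y_kE(\cdot,\by),\qquad E(\mathbf0,\by)=1,\qquad E(\bx,\by)=E(\by,\bx),\qquad |E(\bx,\by)|\le\e^{|\bx||\by|}.\]
Since $\sum_kT_k=\sum_k\partial/\partial x_k$, we also have $E(\bx+\lambda\one,\by)=\exp(\lambda\sum_ky_k)E(\bx,\by)$.

For a polynomial $f$ and $\bt\in\mathbb C^n$ define
\begin{equation}\label{eq:av}
\av f=\int_{\mathbb R^n}f(\bs)\exp\Big(\tfrac13\sum_ks_k^3\Big)E(\bs,-\bt)\,|V(\by)|^{2\k}\,\d\by,\qquad \bs=\eta\one+\i\by,\quad\re\eta>0 .
\end{equation}
The integrand has Gaussian decay, so $\av f$ is entire in $\bt$. It is independent of $\eta$, because $V$ is translation invariant. Put
\[F_n(\bt)=\av1,\qquad Q(\bw;\bt)=\Big\langle\prod_{k=1}^n(w_k+s_k)\Big\rangle,\qquad D=\sum_k\frac{\partial}{\partial t_k},\qquad h(\bt)=-\frac{DF_n}{F_n}=\frac{\av{\sum_ks_k}}{F_n},\]
and, at equal arguments, $\tau_n(t)=F_n(t\one)$ and $h_n(t)=h(t\one)=-\tau_n'/\tau_n$. The function $F_n$ is symmetric. Changing $\by$ to $-\by$ shows that $F_n$ and $Q$ are real for real arguments.

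Up to a constant factor, $F_n$ is the multivariate Airy function of Desrosiers and Liu \cite{DL}, and $\tau_n$ is the partition function of the cubic ensemble with Dyson index $2\k$. For $\k=1$ the symmetrisation of $E$ is a multiple of $\det[\e^{x_jy_k}]/\{V(\bx)V(\by)\}$, which gives Kontsevich's formula \cite{Ko}
\begin{equation}\label{eq:kont}
F_n(\bt)={\rm const}\cdot\frac{\det\big[\Ai^{(j-1)}(t_k)\big]_{j,k=1}^n}{V(\bt)} .
\end{equation}
In this case $\tau_n$ is a non-zero multiple of $\Delta_n$, so $h_n$ is the function in \eqref{eq:qps}.

\begin{lemma}\label{lem:evol}
With $\partial_k=\partial/\partial w_k$,
\begin{equation}\label{eq:evol}
-DQ=\sum_k\big\{w_k+(t_k-w_k^2)\partial_k\big\}Q+2\k\sum_{j<k}\partial_j\partial_kQ .
\end{equation}
In particular $Q(w\one;t\one)$ satisfies \eqref{eq:qP2}.
\end{lemma}

\begin{proof}
Let $W=\exp(\tfrac16\sum_ks_k^3)$. Antisymmetry of $T_k$, applied to the Schwartz functions $fW$ and $EW$, gives $\av{T_kf+(s_k^2-t_k)f}=0$, where $T_k$ acts on $\bs$. For $S\subseteq\{1,\dots,n\}$ write $s_S=\prod_{j\in S}s_j$ and $m_S=\av{s_S}$. If $k\in S$ then $T_ks_{S\setminus k}=-\k\sum_{j\in S\setminus k}s_{S\setminus\{j,k\}}$, so
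\[\av{s_ks_S}=t_km_{S\setminus k}+\k\sum_{j\in S\setminus k}m_{S\setminus\{j,k\}}.\]
Since $-Dm_S=\av{s_S\sum_ks_k}$, we obtain
\begin{equation}\label{eq:mS}
-Dm_S=\sum_{k\notin S}m_{S\cup k}+\sum_{k\in S}t_km_{S\setminus k}+2\k\sum_{\{j,k\}\subseteq S}m_{S\setminus\{j,k\}} .
\end{equation}
As $Q=\sum_Sm_S\prod_{k\notin S}w_k$, this is the coefficient of $\prod_{k\notin S}w_k$ in \eqref{eq:evol}.
\end{proof}

\subsection{Asymptotic behaviour}
Let $c=\tfrac14n\{1+\k(n-1)\}$. The next lemma is an application of Laplace's method, cf.~\cite{De,DL}.

\begin{lemma}\label{lem:asym}
{\rm(i)} Fix $\bt$, let $x\to\infty$ with $|\arg x|\le\tfrac56\pi$, and put $\eta=x^{1/2}$. Then, with a constant $C>0$,
\[F_n(\bt+x\one)\sim Cx^{-c}\exp\Big(-\tfrac23n\eta^3-\eta\sum_kt_k\Big).\]
At $\bt+x\one$ we have $\av{\prod_{k\in S}(s_k-\eta)}/F_n=\O(|x|^{-|S|/4})$, and so $h=n\eta+o(1)$.

{\rm(ii)} As $t\to\infty$ in $\overline\Sigma$, with $\xi=t^{3/2}$,
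\begin{equation}\label{eq:series}
th_n(t)\sim n\xi+c-\sum_{j\ge0}(-1)^j\mu_j\xi^{-j-1},
\end{equation}
where the $\mu_j$ are real and $|\mu_j|\le M^{j+1}j!$ for some $M=M(n,\k)$.

{\rm(iii)} If $\k>0$ and $n$ is even, then for large positive $t$ the polynomial $w\mapsto Q(w\one;t\one)$ has no real zeros.
\end{lemma}

\begin{proof}
Choosing $\eta=x^{1/2}$ in \eqref{eq:av}, the value of $\av f$ at $\bt+x\one$ is
\[\exp\Big(-\tfrac23n\eta^3-\eta\sum_kt_k\Big)\int_{\mathbb R^n}f(\eta\one+\i\by)\exp\Big(-\eta|\by|^2-\tfrac13\i\sum_ky_k^3\Big)E(\i\by,-\bt)\,|V(\by)|^{2\k}\,\d\by .\]
By homogeneity $\int\exp(-\eta|\by|^2)|V|^{2\k}\,\d\by=C\eta^{-2c}$. The substitution $\by=|\eta|^{-1/2}\bu$ and dominated convergence give (i).

Now let $\bt=\mathbf0$, and let $\mathbb E$ be the mean for the normalised weight $\exp(-|\bu|^2)|V(\bu)|^{2\k}$. Taylor's formula for $\exp(-\tfrac13\i\sum_ky_k^3)$ gives, for $|\arg t|\le\tfrac56\pi$,
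\[\tau_n(t)\sim Ct^{-c}\e^{-2n\xi/3}\sum_{j\ge0}d_j\xi^{-j},\qquad d_j=\frac{(-1)^j}{(2j)!}\,\mathbb E\Big(\tfrac13\sum_ku_k^3\Big)^{2j}.\]
Here $d_0=1$ and $(2j)!\,|d_j|\le\mathbb E|\bu|^{6j}=\Gamma(3j+2c)/\Gamma(2c)$, so $|d_j|\le M^jj!$ for some $M$. The expansion may be differentiated in $\overline\Sigma$. A bound of this type is preserved, with a larger $M$, by products, reciprocals and derivatives of formal series. This gives (ii).

Antisymmetry gives $\mathbb E(T_kf-2u_kf)=0$, and hence $\mathbb E(u_1\cdots u_k)=-\tfrac12\k(k-1)\mathbb E(u_1\cdots u_{k-2})$. Therefore, with $\eta=t^{1/2}$ and $w=-\eta+\eta^{-1/2}\zeta$, as $t\to+\infty$
\[\frac{\eta^{n/2}Q(w\one;t\one)}{\tau_n(t)}\to\mathbb E\prod_k(\zeta+\i u_k)=\sum_j\binom n{2j}(2j-1)!!\,(\tfrac12\k)^j\zeta^{n-2j}.\]
Both sides are monic of degree $n$ in $\zeta$. The limit has no real zeros if $n$ is even and $\k>0$, which gives (iii).
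\end{proof}

\subsection{B\"acklund transformations}
For $\k=1$ the functions with different $n$ are related. We write $(\bt,u)$ for $\bt$ with $u$ appended and $\bt^k$ for $\bt$ with $t_k$ deleted. Set $F_0=1$ and
\[a(\bt)=Dh(\bt),\qquad b(\bt;u)=h(\bt,u)-h(\bt).\]

\begin{lemma}\label{lem:bt}
If $\k=1$ then, as meromorphic functions,
\begin{align}
b(\bt;u)^2&=u+a(\bt)+a(\bt,u),\label{eq:bt1}\\
\frac{\partial h}{\partial t_k}(\bt)&=\frac1{b(\bt^k;t_k)+b(\bt;t_k)},\qquad\mbox{and so}\qquad a(\bt)=\sum_k\frac1{b(\bt^k;t_k)+b(\bt;t_k)}.\label{eq:bt2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:kont}, for distinct $t_k$ the function $F_n(\bt+x\one)$ is the Wronskian of the functions $\Ai(t_k+x)$, up to a factor independent of $x$. Crum's theorem \cite{Cr} therefore says that $\psi=F_{n+1}(\bt,u)/F_n(\bt)$ satisfies $D^2\psi=\{u+2a(\bt)\}\psi$, where $D$ now includes $\partial/\partial u$. Since $D\psi=-b\psi$ and $Db=a(\bt,u)-a(\bt)$, this is \eqref{eq:bt1}.

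Add \eqref{eq:bt1} for $b(\bt;u)$ and $b(\bt,v;u)$, and subtract the same two equations with $u$ and $v$ interchanged. The terms in $a$ cancel, leaving the superposition formula of Wahlquist and Estabrook \cite{WE},
\[\{h(\bt,u,v)-h(\bt)\}\{h(\bt,u)-h(\bt,v)\}=u-v .\]
Replace $\bt$ by $\bt^k$, divide by $u-v$ and let $u,v\to t_k$ to obtain \eqref{eq:bt2}. The limit is legitimate because $F_{n+1}(\bt,t_k)\not\equiv0$, by Lemma \ref{lem:asym}(i).
\end{proof}

At equal arguments \eqref{eq:bt1} and \eqref{eq:bt2} reduce to the alternative discrete \p\ I equation studied in \cite{CLV}.

\section{Special function solutions}
\subsection{Quantum second \p\ equation}\label{ssec:quantum}
Call a polynomial $P(v_1,\dots,v_n)$, of degree at most one in each variable, \textit{stable} if it has no zeros with $\re v_k>0$ for all $k$. We shall integrate \eqref{eq:evol} from infinity along a ray, in coordinates in which every term preserves stability. Operators of the following kind are familiar from proofs of the Lee--Yang theorem \cite{As,BB,LS}.

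\begin{lemma}\label{lem:stable}
With $\partial_k=\partial/\partial v_k$, each of the following operators preserves stability:
\[\begin{array}{llll}
{\rm(a)}&\exp\{\lambda(v_k-v_k^2\partial_k)\},\ \ \re\lambda\ge0;\qquad&{\rm(b)}&\exp\{\lambda(2v_k\partial_k-1)\},\ \ \lambda\in\mathbb R;\\[3pt]
{\rm(c)}&\exp(\lambda\partial_k),\ \ \re\lambda=0;&{\rm(d)}&\exp(\lambda\partial_j\partial_k),\ \ \lambda\ge0,\ j\ne k .
\end{array}\]
\end{lemma}

\begin{proof}
As a function of $v=v_k$, the image of $P$ under the first three operators is
\[(1+\lambda v)P\big(1/(v^{-1}+\lambda)\big),\qquad\e^{-\lambda}P(\e^{2\lambda}v),\qquad P(v+\lambda),\]
and each of these is stable. In case (d) the image is $P+\lambda\partial_j\partial_kP$. Fix the other variables in the right half-plane, so that $d=\partial_j\partial_kP$ is a constant. If $d=0$ there is nothing to prove. Otherwise $P=d\{(v_j+A)(v_k+B)+C\}$. Here $\re A\ge0$, since otherwise $v_j=-A-C/(v_k+B)$, with $v_k$ large and positive, would give a zero. Hence for $\re v_j,\re v_k>0$,
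\[P(v_j,v_k)+\lambda d=P\big(v_j,\,v_k+\lambda/(v_j+A)\big)\ne0.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\k\ge0$, and let $\iota$ be the largest zero of $\Ai(t)$.

{\rm(i)} If $|\g|<\tfrac16\pi$ and $\re(\e^{\i\g}t_k)>\iota\cos3\g$ for all $k$, then $F_n(\bt)\ne0$.

{\rm(ii)} If $|\g|\le\tfrac16\pi$ and $\re(\e^{\i\g}t_k)\ge0$ for all $k$, then $F_n(\bt)\ne0$ and
\begin{equation}\label{eq:roots}
Q(w\one;\bt)=F_n(\bt)\prod_{j=1}^n(w+r_j),\qquad\re(\e^{-\i\g}r_j)\ge0 .
\end{equation}
In particular $h(\bt)=\sum_jr_j$ satisfies $\re\{\e^{-\i\g}h(\bt)\}\ge0$.
\end{theorem}

\begin{proof}
(i) The hypothesis persists under a small change of $\g$, so we may suppose that $\g\ne0$. Thus $0<\cos3\g<1$. For large $R$ and $0\le\theta\le R$ put
\[t_k(\theta)=t_k+(R-\theta)\e^{2\i\g},\qquad Y_k(\theta)=\frac{\re\{\e^{\i\g}t_k(\theta)\}}{\cos3\g},\qquad B_k(\theta)=-\frac{\Ai'(Y_k(\theta))}{\Ai(Y_k(\theta))}.\]
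Then $\d Y_k/\d\theta=-1$ and $Y_k(\theta)\ge Y_k(R)>\iota$. So $B_k$ is real and finite, and $\d B_k/\d\theta=Y_k-B_k^2$. Define
\[P(\bv;\theta)=Q\big(\bw;\bt(\theta)\big),\qquad w_k=\e^{\i\g}v_k-\e^{-2\i\g}B_k(\theta).\]

We first show that $P(\bv;0)$ is stable for large $R$. Let $\eta=R^{1/2}\e^{\i\g}$. Since $B_k(0)\sim R^{1/2}$, for large $R$ and all $\re v_k>0$ we have
\[|w_k+\eta|\ge\re\{\e^{-\i\g}(w_k+\eta)\}\ge R^{1/2}-B_k(0)\cos3\g\ge1.\]
Write $w_k+s_k=(w_k+\eta)+(s_k-\eta)$ and expand the product defining $Q$. Lemma \ref{lem:asym}(i) gives
\[P(\bv;0)=F_n\big(\bt(0)\big)\big\{1+\O(R^{-1/4})\big\}\prod_k(w_k+\eta),\]
uniformly in $\bv$, and this is non-zero.

Next, by \eqref{eq:evol} and the equation for $B_k$, with $\partial_k=\partial/\partial v_k$,
\begin{equation}\label{eq:flow}
\frac{\partial P}{\partial\theta}=\sum_k\Big\{\e^{3\i\g}(v_k-v_k^2\partial_k)+B_k(2v_k\partial_k-1)+\big[\e^{\i\g}t_k(\theta)-\e^{-3\i\g}Y_k\big]\partial_k\Big\}P+2\k\sum_{j<k}\partial_j\partial_kP .
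\end{equation}
The quantity in square brackets has zero real part, by the definition of $Y_k$. So the four kinds of term generate operators of types (a)--(d) in Lemma \ref{lem:stable}. Equation \eqref{eq:flow} is a linear ordinary differential equation with smooth coefficients on a space of dimension $2^n$. Over a step of length $\ep$ its solution operator differs by $\O(\ep^2)$ from the product of the exponentials of the separate terms. Hence $P(\bv;R)$ is a limit of stable polynomials. It is not identically zero, because the solution operator is invertible, so it is stable by Hurwitz's theorem. That is,
\begin{equation}\label{eq:Qne0}
Q(\bw;\bt)\ne0\qquad\mbox{if}\qquad\re(\e^{-\i\g}w_k)>-B_k(R)\cos3\g\quad\mbox{for all }k.
\end{equation}

The number $B_k(R)$ is independent of $R$ and continuous in $t_k$. So in a small ball about $\bt$ the function $(\lambda\e^{\i\g})^{-n}Q(\lambda\e^{\i\g}\one;\cdot)$ has no zeros when $\lambda$ is large and positive. As $\lambda\to\infty$ it converges uniformly to $F_n\not\equiv0$. Hurwitz's theorem gives $F_n(\bt)\ne0$.

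(ii) Suppose first that $\re(\e^{\i\g}t_k)>0$ for all $k$, and let $\re(\e^{-\i\g}w)>0$. After a small change of $\g$ these inequalities hold with $0<|\g|<\tfrac16\pi$. Then $F_n(\bt)\ne0$ by (i). Also $Y_k(R)>0$, so $B_k(R)>0$, and $Q(w\one;\bt)\ne0$ by \eqref{eq:Qne0}. This proves \eqref{eq:roots}.

If only $\re(\e^{\i\g}t_k)\ge0$, the case just proved applies to $\bt+\ep\e^{-\i\g}\one$ for $\ep>0$, and
\[\frac{\d}{\d\ep}\ln\big|F_n(\bt+\ep\e^{-\i\g}\one)\big|=-\re(\e^{-\i\g}h)\le0 .\]
So the modulus cannot tend to zero as $\ep\downarrow0$. Thus $F_n(\bt)\ne0$, and \eqref{eq:roots} follows by continuity.
\end{proof}

\begin{corollary}\label{cor:K}
Let $\mathcal K$ be the closed convex region bounded by the rays $\arg t=\pm\tfrac23\pi$, $|t|\ge3|\iota|$, and the deltoid arc
\[t=\iota\,(2\e^{2\i\g}-\e^{-4\i\g}),\qquad|\g|\le\tfrac16\pi .\]
For all $n\ge1$ and $\k\ge0$, every zero of $\tau_n(t)$ lies in $\mathcal K\setminus\overline\Sigma$. In particular there are none with $\re t>\iota$.
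\end{corollary}

\begin{proof}
The half-planes in Theorem \ref{thm:main}(ii) with $\g=\pm\tfrac16\pi$ cover $\overline\Sigma$. On the arc, $\re(\e^{\i\g}t)=\iota\cos3\g$ and $\d t/\d\g=8\i\iota\e^{-\i\g}\cos3\g$. So the arc is convex, its tangents bound the half-planes in Theorem \ref{thm:main}(i), and it meets the two rays tangentially at $3\iota\e^{\pm\pi\i/3}$. The union of those half-planes is therefore the complement of $\mathcal K$.
\end{proof}

The bound $\re t\le\iota$ is attained, since $\tau_1=2\pi\Ai$. For even $n$ the whole real axis is free of zeros.

\begin{theorem}\label{thm:real}
If $\k>0$ and $n$ is even, then $\tau_n(t)>0$ for all real $t$.
\end{theorem}

\begin{proof}
Consider the real binary form $U(u,v;t)=\av{\prod_k(v+us_k)}$ at $\bt=t\one$. By \eqref{eq:qP2},
\[-\partial_tU=\mathcal LU,\qquad\mathcal L=\k u^2\partial_v^2+tu\,\partial_v+v\,\partial_u .\]
Given $t_0$, Lemma \ref{lem:asym}(i),(iii) provides $t_1>t_0$ at which $U$ is positive definite. Let $W=(u^2+v^2)^{n/2}$. Choose $M$ so that $\mathcal LW+MW$ is positive definite for $t_0\le t\le t_1$, and $\ep>0$ so that $G=U-\ep\e^{M(t-t_1)}W$ is positive definite at $t_1$. Then $-\partial_tG>\mathcal LG$ for $(u,v)\ne(0,0)$.

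Suppose that $G$ fails to be positive definite for some $t\in[t_0,t_1]$, and take the largest such $t$. There $G\ge0$, with equality at some $(u,v)\ne(0,0)$. At this minimum $\mathcal LG\ge0$, so $\partial_tG<0$ and $G$ is negative for slightly larger $t$, a contradiction. Hence $\tau_n(t_0)=U(0,1;t_0)>0$.
\end{proof}

For $\k=1$ this is the family without real poles in \cite{Cl}, for which see also Its, Kuijlaars, and \"Ostensson \cite{IKO}. The inequality in Theorem \ref{thm:main}(ii) leads to an exact form of the expansion \eqref{eq:series}.

\begin{theorem}\label{thm:stieltjes}
For $n\ge1$ and $\k\ge0$ there is a function $\rho_n\ge0$, not identically zero, such that
\begin{equation}\label{eq:stieltjes}
h_n(t)=nt^{1/2}+\frac ct-\frac1t\int_0^\infty\frac{\rho_n(y)\,\d y}{y+t^{3/2}},\qquad t\in\Sigma,
\end{equation}
and $\mu_j=\int_0^\infty y^j\rho_n(y)\,\d y$. If the sum in \eqref{eq:series} is truncated after any number of terms, then:

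{\rm(i)} for $t>0$ the error has the sign of the first omitted term and is smaller in modulus;

{\rm(ii)} the modulus of the error is at most that of the first omitted term for $|\arg t|\le\tfrac13\pi$, and at most $1/|\sin(\tfrac32\arg t)|$ times it in the rest of $\Sigma$.

\noindent Further, the $[J-1/J]$ Pad\'e approximants in $\xi$ of that sum converge to the integral, locally uniformly in $\Sigma$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, $f(\xi)=th_n(t)-n\xi-c$ is analytic in $\mathbb C\setminus(-\infty,0]$ and continuous up to each side of the cut. It is real for $\xi>0$, and is $\O(1/\xi)$ at infinity by \eqref{eq:series}. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
f(\xi)=-\frac1\pi\int_0^\infty\frac{\im f(-y+\i0)}{y+\xi}\,\d y .
\end{equation}
This is \eqref{eq:stieltjes}, with
\[\pi\rho_n(y)=y^{2/3}\re\big\{\e^{\pi\i/6}h_n(y^{2/3}\e^{2\pi\i/3})\big\},\]
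which is non-negative by Theorem \ref{thm:main}(ii) with $\g=-\tfrac16\pi$. Letting $\xi\downarrow0$ shows that
\begin{equation}\label{eq:mass}
\int_0^\infty y^{-1}\rho_n(y)\,\d y=c>0 .
\end{equation}

Every term of \eqref{eq:series} is real on the cut, so $\rho_n$ decays faster than any power. For each $J\ge0$,
\[\int_0^\infty\frac{\rho_n\,\d y}{y+\xi}=\sum_{j<J}\frac{(-1)^j}{\xi^{j+1}}\int_0^\infty y^j\rho_n\,\d y+\frac{(-1)^J}{\xi^{J+1}}\int_0^\infty\frac{\xi}{y+\xi}\,y^J\rho_n\,\d y .\]
This identifies the $\mu_j$ and gives (i). It also gives (ii), because $|y+\xi|\ge|\xi|$ when $\re\xi\ge0$, and always $|y+\xi|\ge|\im\xi|$. Finally, the bound in Lemma \ref{lem:asym}(ii) implies Carleman's condition $\sum_j\mu_j^{-1/(2j)}=\infty$. Under this condition the Pad\'e approximants of a Stieltjes series converge to its Stieltjes function, locally uniformly in the cut plane \cite[Chapter 5]{BG}.
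\end{proof}

\begin{remark}
For $n=1$ such a representation is known, see Martin and Kearney \cite{MK}. The passage from a sign condition on the cut to Pad\'e convergence follows the treatment of the anharmonic oscillator in \cite{LMSW}.
\end{remark}

The next theorem shows that for no $\k>0$ is there a wider sector $|\arg t|\le\tfrac23\pi+\delta$ which is free of zeros for all $n$, even if a bounded set is removed.

\begin{theorem}\label{thm:sharp}
Fix $\k>0$, and put $N=\k n$ and $x_*=3\cdot2^{-2/3}\e^{2\pi\i/3}$. As $n\to\infty$, locally uniformly for $x\in\Sigma$,
\begin{equation}\label{eq:limit}
g_n(x):=\frac{h_n(N^{2/3}x)}{nN^{1/3}}\to X-\frac1{4X^2},\qquad X^3-xX=1,
\end{equation}
where $X(x)$ is the branch which is positive for $x>0$. Moreover, there are zeros $\zeta_n$ of $\tau_n$ with $N^{-2/3}\zeta_n\to x_*$.
\end{theorem}

\begin{proof}
By \eqref{eq:stieltjes} and \eqref{eq:mass}, $|th_n-n\xi|\le c\,\sup_{y>0}|\xi/(y+\xi)|$. Since $c=\O(nN)$, the $g_n$ are locally uniformly bounded in $\Sigma$. At $\bt=N^{2/3}x\one$ write the numbers $r_j$ in \eqref{eq:roots} as $N^{1/3}\omega_j$, so that $\sum_j\omega_j=ng_n(x)$. For $x\in\Lambda$ we may take both $\g=\pm\tfrac16\pi$, so $\omega_j\in\overline\Lambda$ and
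\begin{equation}\label{eq:omega}
\sum_j|\omega_j|\le2n|g_n(x)| .
\end{equation}
Hence $L_n(w,x)=n^{-1}\sum_j\ln(1+\omega_j/w)$ is analytic in $\Lambda\times\Lambda$, with $|L_n|\le4|g_n(x)/w|$. Put
\[G_n=w^{-1}+\partial_wL_n=n^{-1}\sum_j(w+\omega_j)^{-1}.\]
Dividing \eqref{eq:qP2} by $nN^{1/3}Q$, and replacing $w$ by $N^{1/3}w$, gives
\[g_n-N^{-1}\partial_xL_n=G_n^2+n^{-1}\partial_wG_n+(x-w^2)G_n+w .\]

Take any subsequence along which $g_n$ and $L_n$ converge locally uniformly. The limits satisfy
\begin{equation}\label{eq:curve}
g(x)=G^2+(x-w^2)G+w .
\end{equation}
For $x,w>0$ we have $0\le G\le1/w$. So $2G+x-w^2$ is positive for $w<x^{1/2}$ and negative for large $w$, and it vanishes at some $w=X>0$. Differentiating \eqref{eq:curve} in $w$ shows that $2XG=1$ there. Hence $X^3-xX=1$, which has only one positive root, and $g=X-1/(4X^2)$. Thus all subsequences have the same limit.

For $x>0$ differentiation gives $2g'=1/X$. Therefore $(2g')^3+x(2g')^2=1$ throughout $\Sigma$, and $X=1/(2g')$ is analytic there. This proves \eqref{eq:limit}. Also $X(\Sigma)\subseteq\Lambda$, because $\arg X=\pm\tfrac13\pi$ would give $\arg x=\arg(X^2-1/X)=\pm\tfrac23\pi$.

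Suppose now that, for infinitely many $n$, the function $\tau_n(N^{2/3}x)$ has no zeros in a small disc $\mathcal B$ centred at $x_*$. For these $n$,
\[u_n(x)=(nN)^{-1}\ln\big|\tau_n(N^{2/3}x)/\tau_n(N^{2/3})\big|\]
is harmonic in $\Sigma\cup\mathcal B$, and $u_n(1)=0$. By \eqref{eq:mS}, the entire functions $M_k(x)=N^{-k/3}\av{s_1\cdots s_k}$ satisfy
\[-M_k'=N\big\{(n-k)M_{k+1}+kxM_{k-1}+n^{-1}k(k-1)M_{k-2}\big\},\qquad0\le k\le n .\]
In the maximum norm, the matrix of this system has norm at most $nN(2+|x|)$. By \eqref{eq:omega},
\[|M_k(1)/M_0(1)|\le\prod_j(1+|\omega_j|)\le\exp\{2n|g_n(1)|\}.\]
Gronwall's inequality shows that the $u_n$ are uniformly bounded above on compact sets. By Harnack's theorem a subsequence converges, with its derivatives, locally uniformly in $\Sigma\cup\mathcal B$.

Since $g_n=-2\,\partial u_n/\partial x$ (the Wirtinger derivative), $g$ and hence $X$ extend analytically to $\mathcal B$. At $x_*$ the cubic has the double root $X_*=2^{-1/3}\e^{\pi\i/3}$ and the simple root $-2X_*\notin\overline\Lambda$, so $X(x_*)=X_*$. But differentiating the cubic gives $(3X^2-x)X'=X$, whose left-hand side vanishes at $x_*$. This contradiction completes the proof.
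\end{proof}

\begin{remark}
For $\k=1$ the limit \eqref{eq:limit} is due to Barhoumi, Bleher, Dea\~no, and Yattselev \cite{BBDY}, who derive it in a larger domain from the asymptotics of orthogonal polynomials.
\end{remark}

\subsection{Second \p\ equation and Kontsevich's matrix Airy function}\label{ssec:classical}
Theorem \ref{thm:main} requires the $t_k$ to lie in a common half-plane. For $\k=1$ the B\"acklund transformations remove this restriction within the sector. The idea of solving the discrete equation by iteration is taken from Clarkson, Loureiro, and Van Assche \cite{CLV}, who treat equal, non-negative arguments.

\begin{theorem}\label{thm:poly}
Let $\k=1$ and $n\ge1$. Then $F_n(\bt)\ne0$ for all $\bt\in\overline\Sigma^{\,n}$. Equivalently, every non-trivial linear combination of $\Ai,\Ai',\dots,\Ai^{(n-1)}$ has at most $n-1$ zeros in $\overline\Sigma$, counted with multiplicity. Further, if $\bt\in\Sigma^n$ then $h(\bt)$, $a(\bt)$ and $b(\bt^k;t_k)$ lie in $\Lambda$.
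\end{theorem}

\begin{proof}
First let all arguments be positive. Then $h$, $a$ and $b$ are real analytic, by Theorem \ref{thm:main}. The denominators in \eqref{eq:bt2} cannot vanish, since $\partial h/\partial t_k$ is finite. They are positive at $\bt+x\one$ for large $x$, by Lemma \ref{lem:asym}(i), and so they are always positive. Hence $a\ge0$ and $b(\bt;u)^2\ge u$. The same lemma fixes the sign of $b$, so $b(\bt;u)\ge u^{1/2}$.

Now let the arguments lie in $\Sigma$. For tuples $\bt$ of every length, including zero, define $b_0(\bt;u)=u^{1/2}$ and
\[a_l(\bt)=\sum_k\frac1{b_l(\bt^k;t_k)+b_l(\bt;t_k)},\qquad b_{l+1}(\bt;u)=\big\{u+a_l(\bt)+a_l(\bt,u)\big\}^{1/2}.\]
The sector $\Lambda$ is closed under sums and reciprocals. Also $\Sigma+\Lambda\subseteq\Sigma$, since $\Sigma$ is a union of two half-planes through the origin, each containing $\Lambda$. As the square root maps $\Sigma$ to $\Lambda$, every $b_l$ is analytic with values in $\Lambda$.

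We claim that $b_l\to b$ for positive arguments. Fix a finite set of positive numbers with least element $\delta$. Let $\ep_l(m)$ be the maximum of $|\ln\{b_l(\bt;u)/b(\bt;u)\}|$ over arguments from this set, with $\bt$ of length at most $m$. For such $\bt$, \eqref{eq:bt2} gives $a(\bt)\le\tfrac12m\delta^{-1/2}$, and so by \eqref{eq:bt1}
\[\ep_0(m)\le\tfrac12\ln\big\{1+(m+\tfrac12)\delta^{-3/2}\big\}.\]
Sums and reciprocals of positive numbers do not increase logarithmic errors, and square roots halve them. Comparing the iteration with \eqref{eq:bt1} and \eqref{eq:bt2} gives $\ep_{l+1}(m)\le\tfrac12\ep_l(m+1)$. Hence $\ep_l(m)\le2^{-l}\ep_0(m+l)\to0$, as claimed.

For each length $m$ the $b_l$ form a normal family on $\Sigma^{m+1}$, and an analytic function there is determined by its values at positive arguments. So the $b_l$ converge to an analytic continuation of $b$. Its values lie in $\Lambda$, by the open mapping theorem. It follows that $a(\bt)$ and
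\[h(\bt)=\sum_{k=1}^nb(t_1,\dots,t_{k-1};t_k)\]
continue analytically to $\Sigma^n$ with values in $\Lambda$, and that $DF_n=-hF_n$ there.

If $\bt\in\overline\Sigma^{\,n}$, then $\bt+x\one\in\Sigma^n$ for $x>0$. Since $\re h>0$, the modulus $|F_n(\bt+x\one)|$ is non-increasing in $x$. It is positive for large $x$, so $F_n(\bt)\ne0$.

Finally, by \eqref{eq:kont}, $F_n(\bt)$ is a constant multiple of the determinant of the divided differences of $\Ai,\dots,\Ai^{(n-1)}$ at $t_1,\dots,t_n$. It vanishes exactly when some non-trivial combination of these functions vanishes at $t_1,\dots,t_n$, counted with multiplicity.
\end{proof}

For the three classical equations our results are collected in the following theorem.

\begin{theorem}\label{thm:classical}
Let $n\ge1$, let $q_n$, $p_n$ and $\sigma_n$ be given by \eqref{eq:qps}, and let $t=-2^{-1/3}z$.

{\rm(i)} All their poles have $t\in\mathcal K\setminus\overline\Sigma$. For $t\in\Sigma$ the values of $-q_n$, $p_n$ and $\sigma_n$ lie in $\Lambda$.

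{\rm(ii)} There are functions $0=\rho_0\le\rho_1\le\rho_2\le\cdots$ and $\nu_n\ge0$ such that, for $t\in\Sigma$,
\begin{align*}
2^{1/3}\sigma_n&=nt^{1/2}+\frac{n^2}{4t}-\frac1t\int_0^\infty\frac{\rho_n(y)\,\d y}{y+t^{3/2}},\qquad\qquad 2^{-1/3}p_n=t\int_0^\infty\frac{\nu_n(y)\,\d y}{y+t^{3/2}},\\
-2^{1/3}q_n&=t^{1/2}+\frac{2n-1}{4t}-\frac1t\int_0^\infty\frac{\rho_n(y)-\rho_{n-1}(y)}{y+t^{3/2}}\,\d y .
\end{align*}
The error bounds and the Pad\'e convergence in Theorem \ref{thm:stieltjes} hold for each of the three integrals.
\end{theorem}

\begin{proof}
Part (i) follows from Corollary \ref{cor:K} and Theorem \ref{thm:poly}, since $h_n-h_{n-1}$ and $h_n'$ are the values of $b$ and $a$ at equal arguments. The formulae for $\sigma_n$ and $q_n$ follow from \eqref{eq:stieltjes} with $c=\tfrac14n^2$.

On the ray $\arg t=\tfrac23\pi$, both $h_n-h_{n-1}$ and $h_n'$ lie in $\overline\Lambda$. Hence $\im\{t(h_n-h_{n-1})\}\ge0$, which says that $\rho_n\ge\rho_{n-1}$, and $\im(h_n'/t)\le0$. The function $h_n'/t$ is $\O(\xi^{-2/3})$ at $\xi=0$ and $\O(\xi^{-1})$ at infinity. So \eqref{eq:cauchy} applies to it, and gives the formula for $p_n$.

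None of the three densities vanishes identically, by \eqref{eq:mass} and because $p_n\ne0$. By Lemma \ref{lem:asym}(ii), the three expansions in $1/\xi$ have real coefficients which are $\O(M^jj!)$ for some $M$. So the rest of the proof of Theorem \ref{thm:stieltjes} applies unchanged.
\end{proof}

For example, with the coefficients computed in \cite{Cl}, we have for every $n\ge1$ and every $z<0$
\begin{align*}
0&<\frac{n(-z)^{1/2}}{\sqrt2}-\frac{n^2}{4z}-\sigma_n(z)<\frac{n(4n^2+1)}{16\sqrt2\,(-z)^{5/2}},\\
0&<q_n(z)+\frac{(-z)^{1/2}}{\sqrt2}-\frac{2n-1}{4z}<\frac{12n^2-12n+5}{16\sqrt2\,(-z)^{5/2}}.
\end{align*}

\section{Conclusion}
The \textit{tronqu\'ee} property of the Airy solutions of \PII, \Ptf\ and \SII\ is a special case of a theorem of Lee--Yang type, which holds for every Dyson index and for unequal arguments. At equal arguments all zeros lie in one convex region $\mathcal K$, independent of $n$ and $\beta$. Its opening angle and its rightmost point are optimal. We do not claim that the rest of its boundary is optimal, and for a given $n$ and $\beta$ the zeros occupy a smaller set.

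Theorem \ref{thm:poly} has been proved only for $\beta=2$. The non-vanishing of $F_n$ on $\overline\Sigma^{\,n}$ is immediate for $\beta=0$, and we leave open whether it holds for every $\beta>0$.

\end{document}
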